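\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{H\"ormander's Condition, Mixing and Averaging for Fully-Coupled Piecewise Deterministic Markov Processes in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a dissipative partial differential equation which switches between finitely many vector fields, at rates depending on its solution. Spatial stochastic Hodgkin--Huxley models are of this type. The flows are not assumed to contract. We prove that a Lie bracket condition implies that there are finitely many ergodic invariant measures and that the law converges exponentially fast. The invariant measure is unique if and only if some point is accessible. This holds for every sufficiently fast switching, and for all switching rates if the linear part has a large gap in its spectrum, as it does on a cable. We deduce an averaging theorem in which the membrane potential is itself a fast variable. The limit is a finite Markov chain and the error is of first order. The results apply to the Hodgkin--Huxley system with stochastic channels. They also give exponential mixing for the two-dimensional Navier--Stokes equations, at any viscosity, when the force consists of four Fourier modes switched on and off fast enough.
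\end{abstract}

\section{Introduction}

At the scale of ion channels, a nerve fibre is described by a cable equation coupled with finitely many Markov chains whose rates depend on the potential \cite{Austin}. This is a fully-coupled Piecewise Deterministic Markov Process (PDMP) in infinite dimensions \cite{BR}. Genadot and Thieullen \cite{GT} proved an averaging principle for it when some channels are fast. Fluctuations and joint limits were studied in \cite{GT2,Gen,RTW}; see also \cite{QY} for moderate deviations of evolution equations in a fast Markovian environment.

The paper \cite{GT} closes with the problem of treating the potential as a fast variable too, and observes that this requires an understanding of the invariant measures of the PDMP. When the flows between jumps contract, at least on average, coupling methods are available \cite{BLMZ1,CH,LMR}. An excitable membrane, however, amplifies perturbations. Contraction is lost as soon as part of the channel population is described by the equations of Hodgkin and Huxley \cite{HH}, or has been averaged as in \cite{GT}.

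In finite dimensions, the substitute for contraction is H\"ormander's bracket condition. Bakhtin and Hurth \cite{BH} and Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ2} showed that this condition at an accessible point gives a unique invariant measure, and \cite{BLMZ2} obtains exponential convergence. Their proofs produce a density, and have no counterpart for a PDE: the law of the solution at a given time is carried by a countable union of finite dimensional sets. For PDEs, hypoelliptic mixing theorems are due to Hairer and Mattingly \cite{HM1,HM2} for white noise, and to Kuksin, Nersesyan and Shirikyan \cite{KNS} for bounded noise built from infinitely many independent variables on each time interval. Both rely on the fact that the derivative of the solution with respect to the noise has dense range. For a PDMP this derivative has \emph{finite rank}, because the only continuous parameters are finitely many jump times. To our knowledge, no H\"ormander-type ergodic theorem was available for PDMPs in infinite dimensions.

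We prove such a theorem, in two forms. Theorem \ref{th_fast} covers a general class of dissipative equations in the regime of fast switching. Theorem \ref{th_all} covers all switching rates under the gap condition of inertial manifold theory. It requires the bracket condition at one accessible point only, as in finite dimensions. Theorem \ref{th_av} then gives the averaging principle with a fast potential. If the fast system has several invariant measures, the reduced model has to remember which one is occupied, and we identify the resulting chain. Throughout, the Dirac masses of \cite{Austin,GT} are replaced by smooth channel profiles, a variant proposed in \cite{GT}.

Several ideas in the proof have antecedents. Compensating a change of initial condition by a shift of the noise, with a regularised inverse, comes from \cite{HM1}; see \cite{Shi,KNS} for bounded noise. Calculus on the switching times is used in finite dimensions in \cite{BHLM}, and the regularising effect of fast switching is studied in \cite{BT}. Determining modes and invariant cones go back to \cite{FP} and \cite{FST}. Finiteness of the number of ergodic measures for random maps in finite dimensions is in \cite{Ara}. The new ingredients are a criterion which tolerates noise of finite rank (Proposition \ref{prop_crit}), and a deterministic lemma by which one short burst of jumps detects all the brackets up to a given order (Lemma \ref{lem_cluster}). The latter plays the role of Norris's lemma \cite{Nor}.

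Section \ref{sec_model} presents the model and the results, which are proved in Section \ref{sec_proof}. Section \ref{sec_ex} treats the Hodgkin--Huxley and Navier--Stokes equations. The appendices contain estimates on the linearised equation and three classical results that we use.

\subsection{Basic notations}

Let $H$ be a real separable Hilbert space with norm $\|\cdot\|$, and let $\Lambda\ge1$ be a self-adjoint operator with compact inverse. We put $H_k=\mathcal D(\Lambda^k)$, $\|u\|_k=\|\Lambda^ku\|$ and $H_\infty=\bigcap_kH_k$. In the examples these are Sobolev spaces on a torus. We have
\begin{equation}\label{interp}
\|u\|_k\le\|u\|^{3/4}\|u\|_{4k}^{1/4}.
\end{equation}
A vector field $Y:H_\infty\to H_\infty$ is \emph{smooth} if for all $j,k$ it extends to a $C^j$ map from some $H_l$ to $H_k$. The bracket $[F,Y]=DY\,F-DF\,Y$ of two smooth fields is smooth. The letter $C$ denotes constants which may change from line to line.

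\section{Statement of the model and results}\label{sec_model}

\subsection{The model as a PDMP in infinite dimensions}

Let $\RR$ be a finite set with at least two elements, the configurations of the channels. Let $A\ge0$ be self-adjoint on $H$ and continuous from $H_\infty$ to itself. We put $\VV=\mathcal D(A^{1/2})$, with its graph norm. We do not assume that $A$ has compact resolvent, so gating variables which do not diffuse are allowed. The process $(u_t,r_t)$ evolves according to
\begin{equation}\label{model}
\partial_tu_t=F_{r_t}(u_t),\qquad F_i(u)=-Au+N_i(u),
\end{equation}
and $r$ jumps from $i$ to $j$ at rate $q_{ij}(u_t)$. The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] The $N_i$ are smooth. There is a convex compact set $X\subset H_\infty$ such that, for each $i$ and each initial condition in $X$, the equation $\partial_tu=F_i(u)$ has a solution in $C^1([0,\infty),H_\infty)$ which stays in $X$.
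\item[(A2)] The map $u\mapsto DN_i(u)$ is continuous from $X$ to the bounded operators from $\VV$ to $H$.
\item[(A3)] Each $q_{ij}$ is $\frac12$-H\"older on $X$ for the norm of $H$, and is either identically zero or strictly positive. The graph on $\RR$ whose \emph{edges} are the nonzero rates is strongly connected.
\end{itemize}
By (A2) there is $C_0\geq0$ such that, in the sense of quadratic forms,
\begin{equation}\label{energy}
\ip{DF_i(u)v}{v}\le-\tfrac12\|v\|_\VV^2+C_0\|v\|^2,\qquad u\in X,\ v\in\VV .
\end{equation}
In particular the solutions in (A1) are unique.

The state space is the compact set $\XX=X\times\RR$, and $P_t$ is the transition semigroup. We write $C^\alpha$ for the functions on $\XX$ with $\|\varphi\|_\alpha=\|\varphi\|_\infty+[\varphi]_\alpha<\infty$, where
\[
[\varphi]_\alpha=\max_i\sup_{u\ne u'}\frac{|\varphi(u,i)-\varphi(u',i)|}{\|u-u'\|^\alpha}.
\]

A \emph{path} is a piecewise constant function $r$ whose jumps follow edges. A path and an initial condition determine a trajectory of \eqref{model}. A point of $\XX$ is \emph{accessible} if it can be approached arbitrarily closely by trajectories issued from any given point of $\XX$.

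Along a trajectory, $J_{s,t}$ denotes the evolution operator of $\partial_tv=DF_{r_t}(u_t)v$. By \eqref{energy}, $\|J_{s,t}\|\le e^{C_0(t-s)}$. An \emph{adjoint solution} on $[0,T]$ is a function $\xi_s=J_{s,T}^*\xi_T$ with $\xi_T\in H$.

\subsection{Brackets and main assumptions}

For an edge $e=(i,j)$, put $Z_e=F_i-F_j$. A \emph{word} $w=e\,i_1\cdots i_k$ is an edge followed by $|w|=k\ge0$ elements of $\RR$. We define
\[
Y_e=Z_e,\qquad Y_{wi}=[F_i,Y_w],\qquad \LL=\operatorname{span}\{Y_w\},\qquad\LL(u)=\{Y(u):Y\in\LL\}.
\]
The space $\LL$ contains all the differences $F_i-F_j$. By the Jacobi identity, it is stable under brackets with its own elements. \emph{H\"ormander's condition} holds at $u$ if $\LL(u)$ is dense in $H$. We need less than this.
\begin{itemize}
\item[(H)] There are an orthogonal projection $\pi$ of finite rank and constants $\gamma_0,C_1>0$ such that, for all $u\in X$, $i\in\RR$ and $v\in\VV$,
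\[
\ip{DF_i(u)v}{v}\le-\gamma_0\|v\|^2+C_1\|\pi v\|^2,\qquad \pi H\subset\overline{\LL(u)} .
\]
\end{itemize}
If $A$ has compact resolvent, the inequality follows from \eqref{energy}, with a spectral projection of $A$. In that case H\"ormander's condition on $X$ implies (H).

Brackets cannot leave the support of a spatially localised noise. To cover such noise we use an observability condition, which is implied by (H) (Lemma \ref{lem_HO}).
\begin{itemize}
\item[(O)] There are $T>0$, $\theta<1$, $\kappa$ and $C$ such that every adjoint solution, along every trajectory, satisfies
\[
\|\xi_0\|\le\theta\|\xi_T\|+C\sup_{s\in[0,T]}\max_{|w|\le\kappa}|\ip{\xi_s}{Y_w(u_s)}| .
\]
\end{itemize}
For arbitrary rates we use the next two conditions.
\begin{itemize}
\item[(G)] The operator $A$ has compact resolvent, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. The number $L=\sup_{i,\,u\in X}\|DN_i(u)\|_{H\to H}$ is finite. For some $n$ we have $\lambda_{n+1}-\lambda_n>2L$. We then write $\pi$ for the projection on the first $n$ eigenvectors.
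\item[(C)] From every point of $\XX$ there is a trajectory on some interval $[0,t_0]$, $t_0>0$, such that every unit vector of $\pi H$ is within distance $\frac13$ of the closed span of $\{J_{s,t_0}Y(u_s):s\le t_0,\ Y\in\LL\}$.
\end{itemize}

\subsection{Main results}

We say that the process has \emph{property} (M) if the following three statements hold.
\begin{enumerate}
\item There are finitely many ergodic invariant probability measures $\mu_1,\dots,\mu_m$, and their supports are disjoint.
\item For every small $\alpha>0$ there are $C,\gamma>0$ and nonnegative $h_1,\dots,h_m\in C^\alpha$, with $\sum_kh_k=1$ and $h_k=1$ on the support of $\mu_k$, such that
\begin{equation}\label{mix}
\Big\|P_t\varphi-\sum_{k=1}^m\mu_k(\varphi)\,h_k\Big\|_\alpha\le Ce^{-\gamma t}\|\varphi\|_\alpha,\qquad t\ge0,\ \varphi\in C^\alpha .
\end{equation}
\item We have $m=1$ if and only if there is an accessible point.
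\end{enumerate}

\begin{theorem}[Fast switching]\label{th_fast}
Assume {\rm(H)}, or more generally {\rm(O)}. There is $\e_0>0$ such that, for every $\e\in(0,\e_0]$, the process with rates $q_{ij}/\e$ has property {\rm(M)}.
\end{theorem}

No assumption is made on the dynamics of the flows $F_i$, or of the averaged equation obtained as $\e\to0$. They may have unstable equilibria, cycles or chaotic sets.

\begin{theorem}[Arbitrary rates]\label{th_all}
Assume {\rm(G)} and {\rm(C)}. Then the process has property {\rm(M)}. In particular, if {\rm(G)} holds and H\"ormander's condition holds at one accessible point, the invariant measure is unique and exponentially mixing.
\end{theorem}

We now add slow channels, with configuration $y$ in a finite set $\mathcal Y$. For each $y$ we are given a process as above on the same space $\XX$, with property (M). We denote its measures and functions by $\mu_k^y$ and $h_k^y$. Let $(z^\delta_t,y^\delta_t)$ evolve as follows. Between the jumps of $y^\delta$, the pair $z^\delta=(u^\delta,r^\delta)$ follows the process with index $y^\delta$, accelerated by the factor $1/\delta$. Thus the potential is fast. The variable $y^\delta$ jumps from $y$ to $y'$ at rate $b_{yy'}(z^\delta_t)$, where $0\leq b_{yy'}\in C^{1/2}$.

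Let $\bar Q$ be the generator of the finite Markov chain on the pairs $(y,k)$ with rates
\begin{equation}\label{Qbar}
\bar Q\big((y,k),(y',k')\big)=\int_\XX b_{yy'}\,h^{y'}_{k'}\,d\mu_k^y,\qquad y'\ne y .
\end{equation}

\begin{theorem}[Averaging with a fast potential]\label{th_av}
For every small $\alpha>0$ there are $C,\gamma>0$ with the following property. Let $\varphi(\cdot,y)\in C^\alpha$ for each $y$, and put $\bar\varphi(y,k)=\mu_k^y(\varphi(\cdot,y))$. Then for all $z$, $y$, $t\ge0$ and $\delta>0$,
\[
\Big|\EE_{z,y}\,\varphi(z^\delta_t,y^\delta_t)-\sum_kh_k^y(z)\,(e^{t\bar Q}\bar\varphi)(y,k)\Big|
\le C\big(\delta(1+t)+e^{-\gamma t/\delta}\big)\max_{y'}\|\varphi(\cdot,y')\|_\alpha .
\]
\end{theorem}

When each fast process has a unique invariant measure $\mu^y$, the slow channels are asymptotically Markovian with rates $\mu^y(b_{yy'})$. Otherwise the index $k$ is part of the reduced state.

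\subsection{Plan of the proof}

Fix $T>0$, and consider a trajectory with jumps along edges $e_1,\dots,e_n$ at times $0<\tau_1<\dots<\tau_n<T$. By Lemma \ref{lem_lin}, the derivative of $u_T$ with respect to the jump times is the operator
\[
K:\R^n\to H,\qquad Ka=\sum_{j=1}^na_j\,J_{\tau_j,T}Z_{e_j}(u_{\tau_j}).
\]
We call an adjoint solution \emph{blind} if $\ip{\xi_{\tau_j}}{Z_{e_j}(u_{\tau_j})}=0$ for all $j$, that is, if $\xi_T$ is orthogonal to the range of $K$. Let $K^\perp$ be the orthogonal projection on the complement of this range, and put
\[
\rho_T=\|K^\perp J_{0,T}\|=\sup\{\|\xi_0\|:\ \xi\text{ blind},\ \|\xi_T\|\le1\}.
\]
This number measures the part of an initial perturbation which cannot be cancelled by moving the jump times. Note that $\rho_T\le e^{C_0T}$. The proof has three parts.
\begin{itemize}
\item If $\EE\rho_T^\alpha<1$, then (M) holds (Section \ref{sec_crit}).
\item At a suitable burst of jumps, a blind solution is almost orthogonal to all brackets up to a given order (Section \ref{sec_cluster}).
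\item Under fast switching, bursts are so frequent that (O) makes $\rho_T$ smaller than one (Section \ref{sec_fast}). Under (G), finitely many bursts confine every blind solution to a contracting cone for all later times (Section \ref{sec_all}).
\end{itemize}
Theorem \ref{th_av} is proved in Section \ref{sec_av}.

\section{Proof of the main results}\label{sec_proof}

\subsection{A criterion for mixing}\label{sec_crit}

\begin{proposition}\label{prop_crit}
Suppose that for some $T>0$ and $\alpha\in(0,\frac12]$ we have $\EE_z\rho_T^\alpha<1$ for every $z\in\XX$. Then the process has property {\rm(M)}.
\end{proposition}

\begin{proof}
By Jensen's inequality the assumption also holds for every smaller exponent. It is therefore enough to prove \eqref{mix} for the given $\alpha$.

A \emph{pattern} is the sequence $(i_0,\dots,i_n)$ of states visited by a path on $[0,T]$. For a given pattern, the jump times range over the open simplex $S_n=\{0<\tau_1<\dots<\tau_n<T\}$. Let $\Phi(u,\tau)$ be the value at time $T$ of the trajectory issued from $u$. Then
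\begin{equation}\label{PT}
P_T\varphi(u,i_0)=\sum_{\text{patterns}}\int_{S_n}\varphi(\Phi(u,\tau),i_n)\,p(u,\tau)\,d\tau ,
\end{equation}
where
\[
p(u,\tau)=\prod_{j=1}^nq_{i_{j-1}i_j}(u_{\tau_j})\ \exp\Big(-\int_0^T\sum_{j\ne r_s}q_{r_sj}(u_s)\,ds\Big).
\]
We have $0<p\le C^n$. By (A3) and Lemma \ref{lem_lin}(a), $p$ is $\frac12$-H\"older in $(u,\tau)$ with constant at most $C^{n+1}$. These bounds are summable over the patterns, since $S_n$ has volume $T^n/n!$. By Lemma \ref{lem_lin}, $J=J_{0,T}$ and $K$ are continuous in $(u,\tau)$ for the operator norm.

\medskip
STEP 1 (Choice of a correction). Fix $z_0=(u_0,i_0)$. For $\beta>0$ and each pattern, let
\[
M_\beta(\tau)=-K^*(KK^*+\beta)^{-1}J:\ H\to\R^n,
\]
with $J$ and $K$ evaluated at $(u_0,\tau)$. Then $J+KM_\beta=\beta(KK^*+\beta)^{-1}J$. This operator has norm at most $\|J\|$. Since $K$ has finite rank, it converges in norm to $K^\perp J$ as $\beta\to0$.

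Multiply $M_\beta$ by a continuous cut-off $\chi(\tau)\in[0,1]$, compactly supported in $S_n$, and equal to zero for all but finitely many patterns. We still have $\|J+\chi KM_\beta\|\le\|J\|$. By dominated convergence we can choose $\beta$ and $\chi$ so that $\EE_{z_0}\|J+\chi KM_\beta\|^\alpha<1$.

After mollifying in $\tau$, we obtain a smooth, compactly supported function $M(\tau)$, zero for all but finitely many patterns, such that
\begin{equation}\label{corr}
\EE_{z}\|J+KM(\tau)\|^\alpha\le\theta_0<1
\end{equation}
for $z=z_0$. We now keep $M$ fixed and let $J$, $K$ and $p$ depend on $z$. The left side of \eqref{corr} is continuous in $z$. After increasing $\theta_0$ slightly, \eqref{corr} holds in a neighbourhood of $z_0$. We cover $\XX$ by finitely many such neighbourhoods, and take the largest $\theta_0$.

\medskip
STEP 2 (A Doeblin--Fortet inequality). Let $(u,i_0)$ be in one of these neighbourhoods, and let $u'=u+v\in X$ with $\|v\|\le\eta$. For $\eta$ small, the map $\tau\mapsto\tau'=\tau+M(\tau)v$ is a diffeomorphism of $S_n$, and its Jacobian is $1+O(\|v\|)$. For all but finitely many patterns it is the identity. Hence
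\[
\sum_{\text{patterns}}\int_{S_n}\big|p(u',\tau')\det D\tau'-p(u,\tau)\big|\,d\tau\le C\|v\|^{1/2}.
\]
By Lemma \ref{lem_lin}(b) and (d), uniformly in the pattern and in $\tau$,
\[
\|\Phi(u',\tau')-\Phi(u,\tau)\|\le\|J+KM(\tau)\|\,\|v\|+C\|v\|^{3/2}.
\]
We make the change of variables $\tau\mapsto\tau'$ in the expression \eqref{PT} of $P_T\varphi(u',i_0)$ and subtract $P_T\varphi(u,i_0)$. This gives
\[
|P_T\varphi(u',i_0)-P_T\varphi(u,i_0)|\le(\theta_0+C\eta^{\alpha/2})[\varphi]_\alpha\|v\|^\alpha+C\|\varphi\|_\infty\|v\|^{1/2}.
\]
Fix $\eta$ so that $\theta_1=\theta_0+C\eta^{\alpha/2}<1$. For $\|v\|>\eta$ we bound the difference by $2\|\varphi\|_\infty$. Therefore, for real or complex $\varphi$,
\begin{equation}\label{DF}
[P_T\varphi]_\alpha\le\theta_1[\varphi]_\alpha+C\|\varphi\|_\infty .
\end{equation}

We record two by-products. First, if a subset of $\XX$ is invariant under all trajectories, then \eqref{DF} holds with all norms restricted to that subset, because only trajectories issued from $u$ and $u'$ were used. Second, the same computation with $M=0$ shows that $P_t$ is bounded on $C^\alpha$, uniformly for $t\le T$.

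\medskip
STEP 3 (No oscillating mode). By \eqref{DF} and Theorem \ref{th_ITM}, the complexification of $C^\alpha$ is the sum of two closed subspaces. The first, $E$, is finite dimensional and spanned by eigenfunctions of $P_T$ with eigenvalues of modulus one. On the second, the powers of $P_T$ decay exponentially. Both are invariant under all the $P_t$.

On $E$, the $P_t$ form a bounded continuous semigroup, and the eigenvalues of $P_T$ have modulus one. So $E$ has a basis of functions satisfying $P_t\varphi=e^{\mathrm i\omega t}\varphi$ for all $t$, with $\omega$ real. We claim that $\omega=0$.

Normalise $\|\varphi\|_\infty=1$ and let $\mathcal S=\{|\varphi|=1\}$. For $z\in\mathcal S$, the equality $|\EE_z\varphi(z_t)|=1$ forces $\varphi(z_t)=e^{\mathrm i\omega t}\varphi(z)$ almost surely. Since $p>0$ and $\Phi$ is continuous, this identity holds along every trajectory issued from $z$. Thus $\mathcal S$ is invariant, and $P_T\varphi^l=e^{\mathrm il\omega T}\varphi^l$ on $\mathcal S$ for every integer $l\geq1$. By \eqref{DF} on $\mathcal S$, the H\"older seminorms of the $\varphi^l$ on $\mathcal S$ are bounded uniformly in $l$.

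Suppose that $\omega\ne0$. Follow the trajectory without jumps from a point of $\mathcal S$ during the time $t=\pi/(l|\omega|)$. The point moves by at most $Ct$, while $\varphi^l$ changes sign. Hence $2\le Ct^\alpha$, which is false for large $l$. This proves the claim.

We conclude that $\|P_t-\Pi\|_{C^\alpha\to C^\alpha}\le Ce^{-\gamma t}$ for a projection $\Pi$ of finite rank.

\medskip
STEP 4 (Identification of the limit). Every invariant measure satisfies $\mu=\mu\Pi$, so the invariant measures span a space of finite dimension. Distinct ergodic measures are mutually singular, hence linearly independent. So there are finitely many of them, $\mu_1,\dots,\mu_m$.

For each $z$, the functional $\varphi\mapsto\Pi\varphi(z)$ is an invariant probability measure. It can therefore be written $\sum_kh_k(z)\mu_k$, with $h_k\ge0$ and $\sum_kh_k=1$. Choose $\varphi_k\in C^\alpha$ with $\mu_l(\varphi_k)=1_{k=l}$. Then $h_k=\Pi\varphi_k$ belongs to $C^\alpha$ and is invariant. By ergodicity it equals $1_{k=l}$ almost everywhere for $\mu_l$, hence everywhere on the support of $\mu_l$. This proves \eqref{mix} and shows that the supports are disjoint.

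Each support is closed and invariant under all trajectories, so it contains every accessible point. If there is such a point, then $m=1$. Conversely, if $m=1$, then \eqref{mix} shows that every point of the support of $\mu_1$ is accessible.
\end{proof}

\subsection{Bursts of jumps}\label{sec_cluster}

Fix an order $\kappa$. A \emph{template} for $i\in\RR$ is a path on an interval $[0,\ell]$ which starts and ends in $i$. Suppose that a template is given for each $i$, together with a tolerance $\eta_0>0$. We say that a path has a \emph{burst of size $h$ at time $s$} if $\sigma\mapsto r_{s+h\sigma}$, $0\le\sigma\le\ell$, has the same pattern as the template for $r_s$, with each jump time within $\eta_0$ of the corresponding one in the template.

\begin{lemma}\label{lem_cluster}
For every $\kappa$ there are templates, a tolerance and a constant $C$ with the following property. If the path has a burst of size $h\le1$ at time $s$, with $s+h\ell\leq T$, then every blind adjoint solution on $[0,T]$ satisfies
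\[
\max_{|w|\le\kappa}|\ip{\xi_s}{Y_w(u_s)}|\le Ch\sup_{t\in[s,s+h\ell]}\|\xi_t\| .
\]
These objects depend on the rates only through the set of edges.
\end{lemma}

\begin{proof}
STEP 1 (A finite dimensional system). Consider vectors $g=(g_w)$ indexed by the words of length at most $\kappa$. The words are treated as formal symbols, regardless of any relation between the fields $Y_w$. For $j\in\RR$ define the nilpotent matrix
\[
(\mathsf S_jg)_w=g_{wj}\ \text{ if }|w|<\kappa,\qquad(\mathsf S_jg)_w=0\ \text{ if }|w|=\kappa .
\]
Along a path $\varrho$ we solve $\dot g=\mathsf S_{\varrho_\sigma}g$. When the path jumps along an edge $e$, we \emph{observe} the coordinate $g_e$. We claim that, for each starting state, there is a path whose observations determine $g(0)$.

We first show that a vector $g\ne0$ gives a nonzero observation along some path from any prescribed state. Suppose not. Since the graph is strongly connected, a path can spend times $t_1,\dots,t_k$ in arbitrary states $j_1,\dots,j_k$ and then cross an arbitrary edge $e$, with connecting portions as short as we wish. Letting their durations tend to zero, we get
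\[
\big(e^{t_k\mathsf S_{j_k}}\cdots e^{t_1\mathsf S_{j_1}}g\big)_e=0\qquad\text{for all }t_1,\dots,t_k\ge0 .
\]
Differentiating once in each variable at zero gives $g_{ej_k\cdots j_1}=0$. As this holds for all words, $g=0$, a contradiction.

Now build the path by induction. Suppose that some $g(0)\ne0$ has given only zero observations so far. Its current value is nonzero, because the evolution is invertible. By the previous paragraph we can extend the path so that it gives a nonzero observation. The dimension of the space of undetected vectors thus decreases. After finitely many extensions, the map from $g(0)$ to the list of observations is injective.

We extend the path once more so that it returns to its starting state, and wait there, so that all starting states give the same length $\ell$. These are the templates. For $\eta_0$ small, the observation map remains injective, with a uniformly bounded left inverse, when the jump times move by at most $\eta_0$.

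\medskip
STEP 2 (Rescaling). Put $f_w(t)=\ip{\xi_t}{Y_w(u_t)}$. By Lemma \ref{lem_lin}(d),
\begin{equation}\label{fw}
f_w'(t)=f_{wr_t}(t).
\end{equation}
Let $\Xi$ be the supremum in the statement, and set $g_w(\sigma)=h^{|w|}f_w(s+h\sigma)$. The fields $Y_w$ with $|w|=\kappa+1$ are bounded on $X$, so
\[
\dot g=\mathsf S_{r_{s+h\sigma}}\,g+O(h^{\kappa+1}\Xi).
\]
Thus $g$ differs by $O(h^{\kappa+1}\Xi)$ on $[0,\ell]$ from the exact solution of Step 1 with the same initial value. Since $\xi$ is blind, all the observations of $g$ vanish. By Step 1, $|g(0)|\le Ch^{\kappa+1}\Xi$. It remains to divide by $h^{|w|}\ge h^\kappa$.
\end{proof}

\subsection{The fast case}\label{sec_fast}

\begin{lemma}\label{lem_HO}
Condition {\rm(H)} implies {\rm(O)}.
\end{lemma}

\begin{proof}
Take $T=1$. The energy identity for the adjoint equation and the inequality in (H) give
\[
\|\xi_0\|\le e^{-\gamma_0}\|\xi_1\|+\sqrt{2C_1}\sup_{s\le1}\|\pi\xi_s\| .
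\]
Let $\eta>0$. At a given point of $X$, each vector of an orthonormal basis of $\pi H$ can be approximated by a finite combination of the $Y_w$. The same combinations work in a neighbourhood of that point. By compactness there are $\kappa$ and $C$ such that
\[
\|\pi\xi\|\le\eta\|\xi\|+C\max_{|w|\le\kappa}|\ip{\xi}{Y_w(u)}|,\qquad u\in X,\ \xi\in H .
\]
Since $\|\xi_s\|\le e^{C_0}\|\xi_1\|$, we obtain (O) with $\theta=e^{-\gamma_0}+\sqrt{2C_1}\,e^{C_0}\eta$. This is less than $1$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_fast}]
Take $T,\theta,\kappa$ from (O), and the templates of order $\kappa$. Divide $[0,T]$ into $n_0$ equal intervals. Let $\mathcal G$ be the event that each of them contains a burst of size $\e$.

Let $\xi$ be blind, with $\|\xi_T\|\le1$. By \eqref{fw}, the functions $f_w$ with $|w|\le\kappa$ are Lipschitz, with a constant independent of the path. By Lemma \ref{lem_cluster}, on $\mathcal G$ they are $O(\e)$ at one point of each interval. Condition (O) then gives
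\[
\rho_T\le\theta+C(\e+1/n_0)\quad\text{on }\mathcal G,
\]
with $C$ independent of $\e$ and $n_0$. We fix $n_0$ so that the right side is at most $\theta'=(1+\theta)/2$ for all small $\e$.

The nonzero rates lie between $c/\e$ and $C/\e$ for some $c>0$. Given the past, a burst of size $\e$ therefore occurs at a prescribed time with probability at least some $p_0>0$, independent of $\e$. Using disjoint windows of length $\e\ell$, we find
\[
\sup_z\PP_z(\mathcal G^c)\le n_0(1-p_0)^{\lfloor T/(n_0\e\ell)\rfloor},
\]
which tends to $0$ with $\e$. The bound $\rho_T\le e^{C_0T}$ does not depend on $\e$. Hence
\[
\EE_z\rho_T^{1/2}\le\sqrt{\theta'}+e^{C_0T/2}\,\PP_z(\mathcal G^c)<1
\]
for all $z$ when $\e$ is small, and Proposition \ref{prop_crit} applies.
\end{proof}

\subsection{The case of arbitrary rates}\label{sec_all}

\begin{proof}[Proof of Theorem \ref{th_all}]
STEP 1 (The cone). Let $\xi$ be an adjoint solution and $\pi'=1-\pi$. In reversed time it solves $\dot\xi=-A\xi+DN^*\xi$. Put $\Gamma=\|\pi\xi\|^2-\|\pi'\xi\|^2$. By (G), in reversed time,
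\[
\tfrac12\dot\Gamma\ge-\lambda_n\|\pi\xi\|^2+\lambda_{n+1}\|\pi'\xi\|^2-L\|\xi\|^2\ge-\tfrac12(\lambda_n+\lambda_{n+1})\,\Gamma .
\]
So if $\Gamma>0$ at some time, then $\Gamma>0$ at all earlier times. Equivalently, if $\Gamma\le0$ at time $t$, then $\Gamma\le0$ on $[t,T]$.

On this interval $\|\pi'\xi\|^2\ge\frac12\|\xi\|^2$. Put $\gamma_1=\frac12\lambda_{n+1}-L$, which is positive by (G). The energy identity gives
\begin{equation}\label{cone}
\|\xi_s\|\le e^{-\gamma_1(T-s)}\|\xi_T\|,\qquad t\le s\le T .
\end{equation}

\medskip
STEP 2 (Entering the cone). Fix $z\in\XX$ and the trajectory given by (C). Using a finite net of the unit sphere of $\pi H$, we find finitely many times $s_l$, words $w_l$ and a constant $C_2$ with the following property. Every unit vector of $\pi H$ is within $\frac12$ of a combination
\[
\sum_lc_l\,J_{s_l,t_0}Y_{w_l}(u_{s_l}),\qquad\sum_l|c_l|\le C_2 .
\]
By continuity in $s$, we may assume that the $s_l$ lie in $(0,t_0)$ and are not jump times.

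Take $\kappa=\max_l|w_l|$. At each of the times $s_l$, replace a constant piece of the path by the template for $r_{s_l}$, scaled by a small factor $h$. Now consider any initial condition close enough to $z$, and any path with the same pattern as the modified one and with close enough jump times. This path has bursts of size $h$ at the times $s_l$. By Lemma \ref{lem_lin}(a) and (c), the vectors $J_{s_l,t_0}Y_{w_l}(u_{s_l})$ along the new trajectory differ from the old ones by an amount which tends to $0$ with $h$.

By Lemma \ref{lem_cluster}, every blind solution along the new trajectory satisfies
\[
\|\pi\xi_{t_0}\|\le\big(\tfrac12+o(1)\big)\|\xi_{t_0}\|\qquad\text{as }h\to0 .
\]
We fix $h$ so that this factor is at most $\frac23$. Then $\Gamma\le0$ at time $t_0$. The set of paths just described has probability bounded below, uniformly for initial conditions near $z$.

By compactness of $\XX$, there are $t_*,p_0>0$ and, for each initial state, an event depending on the path on $[0,t_*]$, with the following two properties. It has probability at least $p_0$. On this event, every blind solution has $\Gamma\le0$ at some time of $[0,t_*]$.

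\medskip
STEP 3 (Conclusion). Apply Step 2 on the successive intervals of length $t_*$, and let $S$ be the end of the first interval on which the event occurs. By the Markov property, $\PP_z(S>kt_*)\le(1-p_0)^k$.

A solution which is blind on $[0,T]$ is blind on every subinterval. If $S\le T$, then \eqref{cone} gives $\rho_T\le e^{C_0S-\gamma_1(T-S)}$. If $S>T$, the same bound follows from $\rho_T\le e^{C_0T}$. Choose $\alpha\in(0,\frac12]$ so small that $\EE_ze^{\alpha(C_0+\gamma_1)S}\le C$ for all $z$. Then
\[
\EE_z\rho_T^\alpha\le Ce^{-\alpha\gamma_1T}<1
\]
for $T$ large, and Proposition \ref{prop_crit} gives (M).

Finally, suppose that H\"ormander's condition holds at an accessible point $(u_*,i_*)$. Every unit vector of $\pi H$ is then within $\frac13$ of $\LL(u)$, for all $u\in X$ near $u_*$. So (C) holds, using only $s=t_0$, and $m=1$.
\end{proof}

\subsection{Averaging}\label{sec_av}

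\begin{proof}[Proof of Theorem \ref{th_av}]
Once (M) is known, we can use the perturbation method of Kurtz \cite{Kur}. We work with continuous functions on $\XX\times\mathcal Y$. Let $P_t$, $\mathcal A$ and $\Pi$ be the semigroup, the generator and the limit projection of the process with $y$ frozen. Let
\[
\mathcal B\varphi(z,y)=\sum_{y'}b_{yy'}(z)\big(\varphi(z,y')-\varphi(z,y)\big).
\]
This operator is bounded for both the uniform and the H\"older norms. The full process has generator $\delta^{-1}\mathcal A+\mathcal B$, and its semigroup $P^\delta_t$ contracts the uniform norm. We normalise $\max_y\|\varphi(\cdot,y)\|_\alpha=1$.

\medskip
STEP 1 (The fast part). Let $\varphi'=\varphi-\Pi\varphi$. By Duhamel's formula and \eqref{mix},
\[
\|P^\delta_t\varphi'\|_\infty\le\|P_{t/\delta}\varphi'\|_\infty+\int_0^t\|\mathcal BP_{s/\delta}\varphi'\|_\infty\,ds\le C(e^{-\gamma t/\delta}+\delta).
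\]

\medskip
STEP 2 (The slow part). Put $\psi_t(z,y)=\sum_kh_k^y(z)(e^{t\bar Q}\bar\varphi)(y,k)$, so that $\psi_0=\Pi\varphi$ and $\mathcal A\psi_t=0$. Recall that $h^y_k=1$ on the support of $\mu^y_k$, and that $\sum_{k'}h^{y'}_{k'}=1$. Formula \eqref{Qbar} then says exactly that $\partial_t\psi_t=\Pi\mathcal B\psi_t$. The functions $\psi_t$ and $\partial_t\psi_t$ are bounded in H\"older norm, uniformly in $t$.

By \eqref{mix}, the corrector
\[
\chi_t=\int_0^\infty P_s(1-\Pi)\mathcal B\psi_t\,ds
\]
is bounded together with its time derivative, and solves the Poisson equation $\mathcal A\chi_t=-(1-\Pi)\mathcal B\psi_t$. Hence
\[
(\partial_t-\delta^{-1}\mathcal A-\mathcal B)(\psi_t+\delta\chi_t)=\delta(\partial_t\chi_t-\mathcal B\chi_t).
\]
Duhamel's formula gives $\|P^\delta_t\Pi\varphi-\psi_t\|_\infty\le C\delta(1+t)$. Adding the bound of Step 1 proves the theorem.
\end{proof}

\section{Examples}\label{sec_ex}

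\subsection{The Hodgkin--Huxley system with stochastic channels}

Let $\T^d=(\R/2\pi\mathbb Z)^d$. The unknown is $u=(V,w_1,\dots,w_p)$, where $V$ is the potential and the $w_a$ are $p\ge0$ deterministic gating variables:
\begin{equation}\label{HHeq}
\begin{aligned}
\partial_tV&=\Delta V+f(x,V,w)+\sum_{j=1}^Nc_j(r_t(j))\,\phi_j(x)\,(E_j-V),\\
\partial_tw_a&=\alpha_a(V)(1-w_a)-\beta_a(V)\,w_a .
\end{aligned}
\end{equation}
The functions $f$, $\alpha_a>0$ and $\beta_a>0$ are smooth. We assume that there are $V_-<V_+$ with $f(x,V_-,w)\ge0\ge f(x,V_+,w)$ for $w\in[0,1]^p$. This includes the classical current
\[
f=g_{\rm Na}m^3h(E_{\rm Na}-V)+g_{\rm K}n^4(E_{\rm K}-V)+g_{\rm L}(E_{\rm L}-V)+I(x),
\]
with the rate functions of \cite{HH} and any smooth applied current $I$. With $p=0$, it includes the nonlinear currents which result from averaging a population of fast channels.

Channel $j$ has a smooth profile $\phi_j\ge0$, a reversal potential $E_j\in[V_-,V_+]$, and a finite state space on which its conductance $c_j\ge0$ is not constant. It jumps at rates $\e^{-1}a^j_{\sigma\sigma'}(V(x_j))$, where $x_j\in\T^d$. These rate functions are Lipschitz, each is zero or positive, and they define an irreducible chain.

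We take $H=L^2(\T^d,\R^{1+p})$, $\Lambda=(1-\Delta)^{1/2}$ and $A(V,w)=(-\Delta V,0)$. By the maximum principle, the box $V_-\le V\le V_+$, $0\le w_a\le1$ is invariant. Let $\mu>0$ be the minimum of the $\alpha_a+\beta_a$ on $[V_-,V_+]$. Inside the box, for $k\ge1$, the Moser and Gagliardo--Nirenberg inequalities give
\begin{align*}
\tfrac d{dt}\|\nabla^kV\|^2&\le-\|\nabla^{k+1}V\|^2+C_k\big(1+\|u\|_{k-1}^2\big),\\
\tfrac d{dt}\|\nabla^kw\|&\le-\mu\|\nabla^kw\|+C_k\big(1+\|V\|_k\big)\big(1+\|w\|_k^{1-1/k}\big).
\end{align*}
For the first line one integrates by parts once. For the second one uses that the gating equations are affine in $w$.

We can therefore choose $R_1,R_1',R_2,R_2',\dots$ successively, each as large as we wish, so that
\[
X=\{u\text{ in the box}:\ \|\nabla^kV\|\le R_k,\ \|\nabla^kw\|\le R'_k\text{ for all }k\geq1\}
\]
satisfies (A1). Every smooth initial condition in the box belongs to such a set, and we fix one. Assumption (A2) is clear, since $DN_i(u)$ is multiplication by a bounded matrix. Assumption (A3) follows from \eqref{interp} and the Sobolev embedding.

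Define
\[
\Psi=\sum_{j,k}(E_j-E_k)^2\phi_j\phi_k,\qquad\OO=\{\Psi>0\}.
\]
Thus $\OO$ is the region reached by two channels with different reversal potentials.

\begin{corollary}\label{cor_HH}
Suppose that $\OO$ is not empty and that the profiles $\phi_j$ separate its points. The process \eqref{HHeq} has property {\rm(M)} in each of the following cases:
\begin{itemize}
\item[(a)] $\OO=\T^d$, and $\e$ is small enough;
\item[(b)] $p=0$, and $\e$ is small enough;
\item[(c)] $p=0$, $d\le2$, and $\e>0$ is arbitrary.
\end{itemize}
In these cases the invariant measure is unique if, for some frozen configuration of the channels, all solutions in $X$ converge to the same equilibrium.
\end{corollary}

For instance, when $d=1$ and $p=0$, one sodium channel and one potassium channel suffice, at any rates. Their profiles may be arbitrarily narrow, provided that they overlap on an interval where their ratio is strictly monotone.

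\begin{proof}
The space $\LL$ contains the fields $G_j=(\phi_j(E_j-V),0)$. For a constant field $(\psi,0)$ we compute
\[
[G_j,G_k]=\big((E_k-E_j)\phi_j\phi_k,\,0\big),\qquad[G_j,(\psi,0)]=(\phi_j\psi,0).
\]
So $\LL$ contains the constant field $(\Psi\,Q(\phi_1,\dots,\phi_N),0)$ for every polynomial $Q$.

These functions are dense in $L^2(\OO)$. Indeed, if $\xi$ is orthogonal to all of them, the image of the measure $\xi\Psi\,dx$ under $(\phi_1,\dots,\phi_N)$ is zero by the Weierstrass theorem. This map is injective on $\OO$, so $\xi=0$ on $\OO$.

(a) For $v=(v_1,v_2)$, split into potential and gates, we have
\[
\ip{DF_i(u)v}{v}\le-\|\nabla v_1\|^2+C\|v_1\|^2-\tfrac\mu2\|v_2\|^2 .
\]
Thus (H) holds, with $\pi$ the projection on sufficiently many Fourier modes of the potential. Theorem \ref{th_fast} applies.

(b) Adjoint solutions satisfy $-\partial_s\xi=\Delta\xi+a\xi$, with $\|a\|_\infty$ bounded independently of the trajectory. Suppose that (O) fails for $T=1$ and $\theta=\frac12$. Then there are solutions $\xi^n$, with potentials $a_n$, such that $\|\xi^n_1\|=1$, $\|\xi^n_0\|\ge\frac12$, and $\sup_s|\ip{\xi^n_s}{\psi}|\to0$ for every constant field $\psi\in\LL$.

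By parabolic smoothing, a subsequence converges in $C([0,t],L^2)$ for each $t<1$. We may assume that $a_n$ converges weakly-$*$ in $L^\infty$. The limit $\xi$ solves an equation of the same form, vanishes on $\OO\times[0,1)$, and satisfies $\|\xi_0\|\ge\frac12$. This contradicts Theorem \ref{th_UC}. So (O) holds and Theorem \ref{th_fast} applies.

(c) The eigenvalues of $-\Delta$ are the squares, or the sums of two squares. These sets have density zero, hence arbitrarily long gaps, and (G) holds.

Along any trajectory on $[0,1]$, an adjoint solution orthogonal to all the $Y(u_s)$ vanishes on $\OO\times[0,1]$. By Theorem \ref{th_UC} it is zero. The span in (C) is therefore dense, and Theorem \ref{th_all} applies.

In the last statement of the corollary, the equilibrium is accessible.
\end{proof}

The case $m>1$ does occur. If $p=0$, if $f=f(V)$ has two stable simple zeros in $(V_-,V_+)$, and if the conductances are small, then by the maximum principle $V$ cannot leave a small interval around either zero.

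\subsection{The Navier--Stokes equations}

Let $u$ be the vorticity of a flow on $\T^2$, with zero mean, and let $\mathcal Ku$ be its velocity. Consider
\begin{equation}\label{NS}
\partial_tu+\mathcal Ku\cdot\nabla u=\nu\Delta u+g+\sum_{j=1}^4r_t(j)\,f_j .
\end{equation}
Here $g$ is smooth with zero mean, and the $f_j$ are nonzero multiples of $\cos x_1$, $\sin x_1$, $\cos(x_1+x_2)$ and $\sin(x_1+x_2)$. The $r(j)\in\{0,1\}$ are independent and flip at rate $1/\e$.

\begin{corollary}\label{cor_NS}
For every $\nu>0$, every $g$ and all amplitudes of the $f_j$, there is a compact absorbing set $X$ on which \eqref{NS} has property {\rm(M)} for all small $\e$. If $g=0$, the invariant measure is unique. The expectation of every bounded Lipschitz observable then converges exponentially fast, from every initial vorticity in $L^2$.
\end{corollary}

\begin{proof}
Let $H$ be the space of $L^2$ functions with zero mean. We use the standard a priori estimates \cite[Chapter 2]{KS}. A large ball of $H$ is invariant and absorbing. In this ball,
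\[
\tfrac d{dt}\|\nabla^ku\|^2\le-\nu\|\nabla^{k+1}u\|^2+C_k .
\]
By interpolation the damping is superlinear in $\|\nabla^ku\|^2$. So for suitable $R_k$, the set $X=\{\|\nabla^ku\|\le R_k,\ k\ge0\}$ satisfies (A1), and it is entered within one unit of time from that ball.

Assumptions (A2) and (A3) are clear. The $f_j$ belong to $\LL$. If two constant fields $a,b$ belong to $\LL$, so does
\[
[b,[F_i,a]]=\mathcal Ka\cdot\nabla b+\mathcal Kb\cdot\nabla a .
\]
By Theorem \ref{th_sat}, H\"ormander's condition holds everywhere. Since $A=-\nu\Delta$ has compact resolvent, Theorem \ref{th_fast} applies. If $g=0$, all solutions tend to $0$ when the four forces are off, which gives an accessible point.
\end{proof}

\section{Concluding remarks}

A noise with finitely many values provides only finitely many real parameters in each time interval. We have shown that these are enough to make a non-contracting PDE mix, and that the resulting estimate reduces a model with a fast potential to a finite Markov chain.

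Three questions are left open. First, we do not know whether Theorem \ref{th_fast} holds for all $\e$ when (G) fails, in particular for \eqref{NS}, or for \eqref{HHeq} with gating variables. Proposition \ref{prop_crit} is valid at all rates, so what is missing is a bound on $\rho_T$ when bursts are rare. Second, our compactness arguments give no explicit value for $\e_0$ or for the mixing rate. Third, the smoothness assumption (A1) excludes channels which are exact Dirac masses.

\appendix

\section{The linearised equation}

By (A2) and \eqref{energy}, the linearised equation and its adjoint have unique variational solutions \cite{LM}. They satisfy the energy identity and Duhamel's formula. Moreover $\int_s^T\|J_{s,t}v\|_\VV^2\,dt\le C\|v\|^2$.

\begin{lemma}\label{lem_lin}
Fix $T$. Let $(u,r)$ and $(u',r')$ be two trajectories, and put
\[
D=\|u_0-u'_0\|+\operatorname{Leb}\{t\le T:r_t\ne r'_t\}.
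\]
The following hold uniformly in the trajectories and in $0\le s\le t\le T$.
\begin{itemize}
\item[(a)] $\|u'_t-u_t\|\le CD$.
\item[(b)] $\displaystyle u'_t-u_t=J_{0,t}(u'_0-u_0)+\int_0^tJ_{\sigma,t}(F_{r'_\sigma}-F_{r_\sigma})(u_\sigma)\,d\sigma+O(D^{3/2})$.
\item[(c)] $\|J'_{s,t}-J_{s,t}\|\to0$ as $D\to0$.
\item[(d)] For every smooth field $Y$,
\[
Y(u_t)=J_{s,t}Y(u_s)+\int_s^tJ_{\sigma,t}[F_{r_\sigma},Y](u_\sigma)\,d\sigma .
\]
In particular $s\mapsto J_{s,t}Y(u_s)$ is Lipschitz.
\end{itemize}
\end{lemma}

\begin{proof}
Put $v=u'-u$.

(a) Since $X$ is convex, \eqref{energy} gives $\ip{F_i(u')-F_i(u)}{v}\le C_0\|v\|^2$. The $F_i$ are bounded on $X$, so $\frac d{dt}\|v\|\le C_0\|v\|+C1_{r\ne r'}$. We conclude by Gronwall's lemma.

(b) Choose $l$ such that the $F_i$ are $C^2$ from $H_l$ to $H$. Taylor's formula on $X$ gives
\[
\partial_tv=DF_r(u)v+(F_{r'}-F_r)(u)+O\big(\|v\|_l^2+1_{r\ne r'}\|v\|_l\big).
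\]
By (a) and \eqref{interp}, $\|v\|_l\le CD^{3/4}$. Duhamel's formula gives the result.

(c) We have
\[
J'_{s,t}-J_{s,t}=\int_s^tJ_{\sigma,t}\big(DN_{r'_\sigma}(u'_\sigma)-DN_{r_\sigma}(u_\sigma)\big)J'_{s,\sigma}\,d\sigma .
\]
By the Cauchy--Schwarz inequality, its norm is at most a constant times the norm of $DN_{r'}(u')-DN_r(u)$ in $L^2(0,T)$, with values in the operators from $\VV$ to $H$. This tends to $0$ by (a) and (A2).

(d) The function $y_t=Y(u_t)$ solves $\partial_ty=DF_{r_t}(u_t)y+[F_{r_t},Y](u_t)$. Apply Duhamel's formula.
\end{proof}

If $r'$ is obtained from $r$ by moving each jump time $\tau_j$ by $a_j$, with $|a_j|$ less than half the adjacent gaps, then (d) shows that the integral in (b) at time $T$ equals $Ka+O(|a|^2)$.

\section{Three classical results}

\begin{theorem}[\cite{ITM,Hen}]\label{th_ITM}
Let $P$ be a Markov operator on a compact metric space. Suppose that $[P\varphi]_\alpha\le\theta[\varphi]_\alpha+C\|\varphi\|_\infty$ on $C^\alpha$, with $\theta<1$. Then the complexification of $C^\alpha$ is the direct sum of two closed invariant subspaces. The first is finite dimensional and spanned by eigenfunctions with eigenvalues of modulus one. On the second, $P$ has spectral radius less than one.
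\end{theorem}

\begin{theorem}[\cite{SS}]\label{th_UC}
Let $\xi$ be a variational solution of $\partial_t\xi=\Delta\xi+a\xi$ on $\T^d\times(t_1,t_2)$, with $a$ bounded. If $\xi$ vanishes on $\OO\times(t_1,t_2)$ for a nonempty open set $\OO$, then $\xi=0$.
\end{theorem}

\begin{theorem}[\cite{EM,HM1}]\label{th_sat}
Let a linear space of smooth functions on $\T^2$ contain $\cos x_1$, $\sin x_1$, $\cos(x_1+x_2)$ and $\sin(x_1+x_2)$. If it is stable under $(a,b)\mapsto\mathcal Ka\cdot\nabla b+\mathcal Kb\cdot\nabla a$, then it contains every trigonometric polynomial with zero mean.
\end{theorem}

\end{document}
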